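\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\def\P{{\mathbb P}}\def\E{{\mathbb E}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\U{{\mathbb U}}\def\D{{\mathbb D}}
\def\Fc{{\mathcal F}}\def\Gc{{\mathcal G}}\def\Nc{{\mathcal N}}\def\Oc{{\mathcal O}}
\def\Pc{{\mathcal P}}\def\Sc{{\mathcal S}}\def\Dc{{\mathcal D}}\def\Lc{{\mathcal L}}
\def\Ic{{\mathcal I}}\def\pp{{\mathfrak p}}\def\ee{{\mathsf e}}\def\1{{\mathbf 1}}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{On the tails of the maximum of the C$\beta$E field}
\author{Claude}
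\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n$ be the characteristic polynomial of the Circular Beta Ensemble, and let $M_n$ be the maximum on the unit circle of the real or imaginary part of $\sqrt{\beta/2}\,\log X_n$. The limit law of $M_n$ is now known. We determine both tails at finite $n$, for every $\beta>0$. Throughout the left tail, down to bounded values of $x$,
$$-\log\P(M_n\le x)\asymp n\,e^{-x}x^{-3/4}.$$
In the right tail, we find the probability up to a constant factor for all deviations of size $\Oc(\log n)$. For the real part, we show that the Fyodorov--Hiary--Keating law gives the right tail with relative error $o(1)$ for deviations $o(\sqrt{\log n})$, and that this scale cannot be enlarged. It follows that all moments of the centered maximum converge.
\end{abstract}

\hrule
\tableofcontents
\medskip\hrule

\section{Introduction}

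Fix $\beta>0$. The Circular Beta Ensemble (C$\beta$E) consists of $n$ points $\lambda_1,\dots,\lambda_n$ of the unit circle $\U$, with joint density proportional to $\prod_{j<k}|\lambda_j-\lambda_k|^\beta$. For $\beta=2$, this is the spectrum of a Haar unitary matrix (CUE). Put
$$X_n(z)=\prod_{j=1}^n(1-\lambda_jz),\qquad \log X_n(z)=\sum_{j=1}^n\log(1-\lambda_jz),$$
with principal branches. For $\sigma\in\{1,i,-i\}$, we study
$$M_n:=\sqrt{\beta/2}\ \sup_{z\in\U,\ X_n(z)\ne0}\Re\big(\sigma\log X_n(z)\big).$$
As a centering we use
$$m(t):=\log t-\tfrac34\log(1+\log t),\qquad t\ge1 .$$
It differs from $\log t-\frac34\log\log t$ by $o(1)$, and its derivative with respect to $\log t$ lies in $[\frac14,1]$.

\paragraph{Typical values:} Fyodorov, Hiary and Keating \cite{FHK} predicted the limit law of $M_n-m(n)$ for the CUE. The two terms of $m(n)$ were confirmed in that case by Arguin, Belius and Bourgade \cite{ABB} and by Paquette and Zeitouni \cite{PZ1}. Chhaibi, Madaule and Najnudel \cite{CMN} proved that $M_n-m(n)$ is tight for all $\beta$ and $\sigma$. Convergence in law is due to Paquette and Zeitouni \cite{PZ2}, and the limit was recently identified by Lambert, Najnudel, Paquette and Zeitouni \cite{LNPZ}.

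\begin{thm}[\cite{PZ2,LNPZ}]\label{thm:known}
Let $\sigma=1$. There is a constant $c_\beta$ such that $M_n-m(n)$ converges in law to $\mathbf R:=c_\beta+\frac12(\mathsf g_1+\mathsf g_2)$, where $\mathsf g_1,\mathsf g_2$ are independent standard Gumbel variables.
\end{thm}

\paragraph{Atypical values:} The variable $\mathbf R$ has very asymmetric tails. As $y\to\infty$,
\begin{equation}\label{eq:Rtail}
\P(\mathbf R>y)\sim 2e^{2c_\beta}\,ye^{-2y},\qquad -\log\P(\mathbf R\le-y)\sim2e^{c_\beta+y}.
\end{equation}
Theorem \ref{thm:known} gives no estimate at levels which move with $n$, and does not imply the convergence of any moment. More is known in related models. Right tails of order $ye^{-2y}$, with a Gaussian correction, go back to Bramson \cite{Bra} for branching Brownian motion. See \cite{DRZ} for log-correlated Gaussian fields, and Arguin, Bourgade and Radziwi\l\l\ \cite{ABR} for the Riemann zeta function. Ding \cite{Ding} proved that the left tail for the planar Gaussian free field is doubly exponential, with unmatched constants in the top exponent. Barashkov, Oikarinen and Wong \cite{BOW} study a related small deviation problem for Gaussian chaos. For the C$\beta$E, we know of no earlier matching bounds for either tail.

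\paragraph{Our results:} For $N>1$ and $y\ge1$, let
\begin{equation}\label{eq:p}
\pp_N(y):=y\exp\Big(-2y-\frac{(y-\frac34\log(1+\log N))^2}{\log N}\Big)
=\frac{yN\,e^{-(m(N)+y)^2/\log N}}{(1+\log N)^{3/2}} .
\end{equation}
The first two theorems hold for all $\beta>0$ and $\sigma\in\{1,i,-i\}$.

\begin{thm}[Right tail]\label{thm:right}
For all $n\ge2$ and $y\ge1$, we have $\P(M_n>m(n)+y)\ll ye^{-2y}$. Moreover, for every $L\ge1$ and $n\ge n_0(\beta,L)$,
$$\P\big(M_n>m(n)+y\big)\asymp_L\pp_n(y)\qquad\text{for }1\le y\le L\log n .$$
\end{thm}

\begin{thm}[Left tail]\label{thm:left}
There is $C=C(\beta)$ such that for all $n\ge2$ and all real $k\in[1,n]$,
\begin{equation}\label{eq:quantile}
\P\big(M_n\le m(n/k)-C\big)\ \le\ e^{-k}\ \le\ \P\big(M_n\le m(n/k)+C\big).
\end{equation}
Consequently, for $n\ge n_0(\beta)$,
\begin{equation}\label{eq:left}
-\log\P(M_n\le x)\asymp n\,e^{-x}x^{-3/4}\qquad\text{for }C+1\le x\le m(n).
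\end{equation}
\end{thm}

For instance, the CUE characteristic polynomial is bounded by $T$ on $\U$ with probability $\exp(-\Theta(n/(T\log^{3/4}T)))$, for every $T$ between a large constant and the typical value $e^{m(n)}$. Our third result upgrades Theorem \ref{thm:known} to a statement with relative error.

\begin{thm}\label{thm:exact}
Let $\sigma=1$. If $y_n=o(\sqrt{\log n})$, then
$$\sup_{y\le y_n}\left|\frac{\P(M_n-m(n)>y)}{\P(\mathbf R>y)}-1\right|\underset{n\to\infty}{\longrightarrow}0 .$$
\end{thm}

By Theorem \ref{thm:right}, the ratio at $y=B\sqrt{\log n}$ is of order $e^{-B^2}$. The conclusion is therefore false for $y_n=B\sqrt{\log n}$ with $B$ a large constant.

\begin{corollary}
Let $\sigma=1$. For every real $\gamma<2$,
$$\E\,e^{\gamma(M_n-m(n))}\underset{n\to\infty}{\longrightarrow}e^{\gamma c_\beta}\,\Gamma(1-\gamma/2)^2 .$$
In particular all moments converge, $\Var(\max_\U\log|X_n|)\to\pi^2/(6\beta)$, and for the CUE, $\E\max_\U|X_n|\sim\pi e^{c_2}\,n(\log n)^{-3/4}$.
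\end{corollary}

\begin{proof}
We have $M_n\ge0$ and $m(n/k)\ge m(n)-\log k$. So \eqref{eq:quantile} gives $\P(M_n\le m(n)-y)\ll\exp(-ce^y)$ for all $y\ge0$. Together with Theorem \ref{thm:right}, this provides the uniform integrability needed to pass to the limit in Theorem \ref{thm:known}.
\end{proof}

\subsection*{Structure of the paper}
Chhaibi and Najnudel \cite{CN} showed that the logarithms of the Szeg\H o polynomials of the C$\beta$E converge inside the disc to an exactly Gaussian field. This fact has been used to study multiplicative chaos in \cite{CN,LN,LNPZ}. We use it through Jensen's inequality. In Section \ref{sec:opuc}, we bound $M_n$ from above by the conditional expectation of a Gaussian free energy, and from below by the conditional expectation of a difference of two such free energies. Both bounds lose only a constant and hold almost surely, so they remain useful on events of very small probability.

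Section \ref{sec:gauss} introduces the Gaussian fields. Theorem \ref{thm:right} is proved in Section \ref{sec:right}, and Theorem \ref{thm:left} in Section \ref{sec:left}. Theorem \ref{thm:exact} is proved in Section \ref{sec:exact}, where the low Fourier modes are replaced by independent Gaussian ones. The appendix contains the purely Gaussian estimates.

\subsection*{Additional remarks}
The proofs of Theorems \ref{thm:right} and \ref{thm:left} do not use the results of \cite{CMN,PZ2,LNPZ}. In particular, they give a new proof of tightness. Theorem \ref{thm:known} enters the proof of Theorem \ref{thm:exact} at its last step.

We do not compute $c_\beta$ or the best constants in \eqref{eq:left}. In the right tail, we obtain no asymptotic equivalent beyond $y=o(\sqrt{\log n})$, and no matching bounds when $y/\log n\to\infty$.

\subsection*{Notations}
We write $f\ll g$ for $f=\Oc(g)$, and $f\asymp g$ if $f\ll g\ll f$. Implicit constants, and the positive constants $c,C$, may depend on $\beta$ and on fixed parameters such as $L$. We set $s:=\sqrt{\beta/2}$ and, outside the appendix, $\ell:=\log n$. Functions on $\U$ are viewed as functions of the angle, and their $L^p$ norms are normalized. For an arc $I$, we denote by $I^+$ its $2/n$-neighbourhood, and we put
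$$Z_q(f,I):=n\int_Ie^{qf(\theta)}d\theta,\qquad\Lambda_q(f,I):=\frac1q\log Z_q(f,I).$$
The map $f\mapsto\Lambda_q(f,I)$ is increasing and convex. Its gradient is a probability measure on $I$.

\section{OPUC and preliminary analysis}\label{sec:opuc}

\subsection{Setting}
Let $(\alpha_t)_{t\ge0}$ be independent and rotation invariant, with $|\alpha_t|^2$ of law $\mathrm{Beta}(1,\beta(t+1)/2)$. Thus $\E|\alpha_t|^2\ll1/(t+1)$. Let $\Fc_t=\sigma(\alpha_0,\dots,\alpha_{t-1})$, and let $\eta$ be independent and uniform on $\U$. In terms of $b_t=z\Phi_t/\Phi_t^*$, the Szeg\H o recursion reads
\begin{equation}\label{eq:szego}
\Phi_0^*=1,\quad b_0=z,\qquad\Phi^*_{t+1}=\Phi_t^*(1-\alpha_tb_t),\qquad b_{t+1}=z\,\frac{b_t-\bar\alpha_t}{1-\alpha_tb_t}.
\end{equation}
The polynomial $\Phi_t^*$ has degree at most $t$ and equals $1$ at $0$. On the closed disc $\overline\D$, it has no zero and $|b_t|\le1$. We use two known facts.

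First, by Killip and Nenciu \cite{KN}, we may take $X_n=\Phi_{n-1}^*(1-\eta b_{n-1})$, and then
\begin{equation}\label{eq:dirichlet}
\frac1{1-\eta b_{n-1}(z)}=\sum_{j=1}^n\frac{\mu_j}{1-\lambda_jz},
\end{equation}
where $(\mu_j)$ has the Dirichlet law with parameters $\beta/2$ and is independent of $(\lambda_j)$. Indeed, by \eqref{eq:szego}, the function $\eta b_{n-1}(z)/z$ has Schur parameters $(-\eta\bar\alpha_{n-2},\dots,-\eta\bar\alpha_0,\eta)$. These have the law for which \cite[Proposition 4.2]{KN} computes the spectral measure.

Second, by \cite[Proposition 3.1]{CN}, $\log\Phi_t^*$ converges almost surely, locally uniformly in $\D$, and
$$s\log\Phi_\infty^*(z)=\sum_{j\ge1}\frac{\Nc_j}{\sqrt j}\,z^j,$$
where the $\Nc_j$ are i.i.d.\ complex Gaussians with $\E|\Nc_j|^2=1$. We put
$$H=s\Re(\sigma\log X_n),\quad h_t=s\Re(\sigma\log\Phi_t^*),\quad h=h_{n-1},\quad G=s\Re(\sigma\log\Phi_\infty^*).$$
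Since $\Re(\sigma\log(1-w))\le\pi/2$ for $|w|\le1$, we have
\begin{equation}\label{eq:Hh}
H\le h+s\pi/2 .
\end{equation}

\subsection{The remainder of the martingale}
Estimates in the spirit of the next lemma appear in \cite{CN,LNPZ}. It is important here that the conditional bounds are deterministic.

\begin{lemma}\label{lem:rem}
Let $N\ge1$, $|z|\le e^{-1/N}$ and $u\ge0$. Then $\E[\log\Phi^*_\infty(z)\mid\Fc_u]=\log\Phi_u^*(z)$, and
\begin{equation}\label{eq:L2}
\E\big[|\log\Phi_\infty^*(z)-\log\Phi_u^*(z)|^2\mid\Fc_u\big]\ll\frac N{u+1},\qquad\E|b_u(z)|^2\ll\frac N{u+1}.
\end{equation}
If $N\le u+1$, then $\E[e^{\lambda(G-h_u)(z)}\mid\Fc_u]\ll_\lambda1$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
Averaging over the argument of $\alpha$ gives
$$1-\E\Big|\frac{b-\bar\alpha}{1-\alpha b}\Big|^2=\E\,\frac{(1-|\alpha|^2)(1-|b|^2)}{1-|\alpha b|^2}\ge1-|b|^2-\E|\alpha|^2 .$$
Iterating in \eqref{eq:szego}, we get for $t\ge u$
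$$\E[|b_t|^2\mid\Fc_u]\le e^{-2(t-u)/N}+C\sum_{u\le j<t}\frac{e^{-2(t-j)/N}}{j+1}.$$
Applied between the times $\lfloor u/2\rfloor$ and $u$, this gives the second bound in \eqref{eq:L2}. Summing over $t$ gives
\begin{equation}\label{eq:Au}
\E[A_u\mid\Fc_u]\ll\frac N{u+1},\qquad\text{where }A_u:=\sum_{t\ge u}\frac{|b_t|^2}{t+1}.
\end{equation}
Given $\Fc_t$, the increment $\log(1-\alpha_tb_t)$ is centered, with second moment $\ll|b_t|^2/(t+1)$. This proves the martingale property and \eqref{eq:L2}.

The function $(1-w)^{\lambda s\sigma/2}$ is bounded on $\D$, so its Taylor coefficients are square summable. By Parseval's identity,
$$\E[e^{\lambda(h_{t+1}-h_t)}\mid\Fc_t]\le1+C_\lambda|b_t|^2/(t+1).$$
Hence $\exp(2\lambda(G-h_u)-C_{2\lambda}A_u)$ has conditional mean at most $1$. By the Cauchy--Schwarz inequality, it remains to bound $\E[e^{\lambda'A_u}\mid\Fc_u]$ for fixed $\lambda'>0$.

We use Khasminskii's argument. By \eqref{eq:Au}, there is an integer $v$ with $u\le v\ll_{\lambda'}u+1$ such that $\E[\lambda'A_t\mid\Fc_t]\le\frac12$ for all $t\ge v$. Bound $A_v^j$ by $j!$ times the sum over ordered indices, and condition successively. This gives $\E[(\lambda'A_v)^j\mid\Fc_v]\le j!\,2^{-j}$, so $\E[e^{\lambda'A_v}\mid\Fc_v]\le2$. Finally $A_u-A_v\ll_{\lambda'}1$.
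\end{proof}

\subsection{Comparison with the Gaussian field}
Let $r=e^{-1/n}$ and $\Pc f(\theta)=f(re^{i\theta})$. Put $\Sc=\Pc$ if $\sigma=1$. If $\sigma=\pm i$, let $\Sc f(\theta)$ be the average of the boundary values of $f$ over $[\theta-1/n,\theta+1/n]$. On $G$, it is defined through the Fourier series. By Lemma \ref{lem:rem},
\begin{equation}\label{eq:cond}
\Pc h=\E[\Pc G\mid\Fc_{n-1},\eta],\qquad\Sc h=\E[\Sc G\mid\Fc_{n-1},\eta].
\end{equation}
Jensen's inequality therefore bounds the free energies of $h$ by those of $G$. The next lemma bounds maxima by free energies.

\begin{lemma}\label{lem:local}
Let $Q$ be a polynomial of degree at most $n$, with $Q(0)=1$ and no zero in $\overline\D$. Let $u=s\Re(\sigma\log Q)$. For every arc $I$ and every $q>0$,
$$\max_Iu\le\Lambda_q(\Sc u,I^+)+\Oc_q(1).$$
\end{lemma}

\begin{proof}
The polynomial $Q$ is a product of at most $n$ factors $1-wz$ with $|w|<1$. The argument of $1-we^{i\theta}$ has derivative at most $1/2$. So if $\sigma=\pm i$, then $u(\theta)\le u(\theta\pm t)+snt/2$ for $t\ge0$. Thus $u(\theta)\le\Sc u(\theta\pm t)+\Oc(1)$ for $t\in[1/n,2/n]$, which suffices.

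Let $\sigma=1$. For $|w|\le1$ we have $t|1-w|^2\le|1-tw|^2$ if $0\le t\le1$, and $|1-tw|\le t|1-w/t|$ if $t\ge1$. Hence $|Q(tz)|\ll|Q(rz)|$ for $z\in\U$ and $t\in[r,1/r]$. Now apply the sub-mean value inequality to $|Q|^{qs}$, on the disc of radius $1/(2n)$ around $e^{i\theta}$.
\end{proof}

The following inequality goes in the opposite direction.

\begin{proposition}\label{prop:reverse}
For every $q>0$ and every arc $I$, almost surely,
$$\E[Z_{q+1}(\Pc G,I)\mid X_n]\ll_q e^{M_n}Z_q(\Pc H,I).$$
\end{proposition}

\begin{proof}
Let $|z|=r$. By Lemma \ref{lem:rem}, $\E[e^{(q+1)G(z)}\mid\Fc_{n-1},\eta]\ll e^{(q+1)h(z)}$. So it is enough to prove
\begin{equation}\label{eq:rev}
\E[e^{(q+1)(h-H)(z)}\mid X_n]\ll e^{M_n-H(z)} .
\end{equation}
The maximum principle gives $H(z)\le M_n$. If $\sigma=\pm i$, then $|h-H|\le s\pi/2$ and \eqref{eq:rev} is clear.

If $\sigma=1$, then $e^{h-H}=|\sum_j\mu_jc_j|^s$ by \eqref{eq:dirichlet}, where $c_j=1/(1-\lambda_jz)$. Put $T=\frac1n|\sum_jc_j|$. From $(1-r^2)|c_j|^2=2\Re c_j-1$ we get $T\ge\frac12$ and $\sum_j|c_j|^2\ll n^2T$. Write $\mu_j=\gamma_j/\sum_k\gamma_k$, with i.i.d.\ Gamma variables $\gamma_j$ whose sum is independent of $(\mu_j)$. For $p\ge2$, the Marcinkiewicz--Zygmund inequality gives, conditionally on $X_n$,
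$$\Big\|\sum_j\mu_jc_j\Big\|_p=\frac{\|\sum_j\gamma_jc_j\|_p}{\|\sum_j\gamma_j\|_p}\ll_p\frac1n\Big(\Big|\sum_jc_j\Big|+\Big(\sum_j|c_j|^2\Big)^{1/2}\Big)\ll T .$$
Now $T=|1-zX_n'(z)/(nX_n(z))|$. Harnack's inequality for the nonnegative harmonic function $M_n-H$ gives
$$s\,\Big|\frac{X_n'(z)}{X_n(z)}\Big|\le\frac{2(M_n-H(z))}{1-r^2}.$$
So $T\ll1+M_n-H(z)$, and \eqref{eq:rev} follows.
\end{proof}

\section{Auxiliary log-correlated fields}\label{sec:gauss}

A centered stationary Gaussian field on $\U$ has \emph{weights} $(\rho_j)$ if its covariance is $\frac12\sum_{j\ge1}\rho_j\cos(j\theta)/j$. Such a field has zero average on $\U$. The field $\Pc G$ has weights $e^{-2j/n}$. For $\sigma=\pm i$, the field $\Sc G$ has weights $(n\sin(j/n)/j)^2$.

We also need a field with finite range increments. Let $\kappa$ be the function with Fourier transform $\hat\kappa(\xi)=c\,\xi^{-6}\sin^8(\xi/8)$, normalized by $\kappa(0)=1$. It is $C^4$, has integral zero, and is supported in $[-1,1]$. Let $(W_t(\theta))_{t\ge0}$ be the centered Gaussian process with
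$$\E\,W_t(\theta)W_{t'}(\theta')=\frac12\int_0^{t\wedge t'}\kappa(e^v(\theta-\theta'))\,dv,\qquad|\theta-\theta'|\le\pi .$$
Each $W_t$ is $C^2$, and $t\mapsto W_t(\theta)$ is a Brownian motion of variance $t/2$. The increments after time $t$ are independent of the past, and are independent on sets at distance at least $e^{-t}$.

Put $\Theta(\xi)=\frac1\pi\int_\xi^\infty\hat\kappa$. For $t>t'$, the field $W_t-W_{t'}$ has weights $\Theta(je^{-t})-\Theta(je^{-t'})$. We have $\Theta(\xi)\asymp(1+\xi)^{-5}$ and $1-\Theta(\xi)\ll\xi$. So there is a constant $c_0\ge1$ such that, with $\ell':=\log(c_0n)$,
\begin{equation}\label{eq:c0}
\Theta(je^{-\ell'})\ge e^{-2j/n}\quad(j\ge1),\qquad\sum_{j\ge1}\frac{\Theta(je^{-\ell'})-e^{-2j/n}}j\ll1 .
\end{equation}

A continuous centered Gaussian field $Y$ on an interval $I$ has \emph{depth} $N\ge1$ if
$$\E\,Y(u)Y(v)=\frac12\log\frac N{1+N|u-v|/|I|}+\Oc(1).$$
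For example, $\Pc G$ and $\Sc G$ have depth $n$ on a half circle. Also, $W_{t}-W_{t'}$ has depth $e^{t-t'}$ on an arc of length $\asymp e^{-t'}$ (and at most $\pi$). The next proposition is proved in the appendix.

\begin{proposition}\label{prop:gauss}
Let $L\ge1$ and $q\ge2L+7$. Let $Y$ have depth $N$ on $I$. Put $Z=\frac N{|I|}\int_Ie^{qY}$ and $x=m(N)+y$.
\begin{enumerate}
\item For all $N\ge1$ and $y\ge1$,
$$\E\log(1+Ze^{-qx})\ll ye^{-2y},\qquad\P\big(Z\le e^{q(m(N)-y)}\big)\ll e^{-cy}.$$
\item For $N$ large and $1\le y\le L\log N$,
$$\E\min(1,Ze^{-qx})\asymp\E\log(1+Ze^{-qx})\asymp\pp_N(y).$$
\end{enumerate}
The constants depend only on $q$, $L$ and the $\Oc(1)$ in the definition of depth.
\end{proposition}

Multiplying $Z$ by a factor $\asymp1$ only affects the constants. So the proposition applies to $Z_q(Y,I)$ when $N\asymp n|I|$. From \eqref{eq:p}, for $N$ large, $y\ge1$ and $t\ge0$,
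\begin{equation}\label{eq:shift}
\pp_N(y+t)\le(1+t)e^{-t}\pp_N(y),\qquad\pp_N(y+t)\gg_{t,L}\pp_N(y)\ \text{ if }y\le L\log N .
\end{equation}

We record three more tools. First, let $f$ be deterministic and let $R$ be a centered Gaussian field with $\Var R\le v$ everywhere. Jensen's inequality gives
\begin{equation}\label{eq:noise}
\Lambda_q(f,I)\le\E\Lambda_q(f+R,I)\le\Lambda_q(f,I)+qv/2 .
\end{equation}
Second, Kahane's inequality \cite{Kah} says that for convex $\phi$, the quantity $\E\phi(\int e^{qY-q^2\Var Y/2})$ increases with the covariance of $Y$. Suppose that $\Cov Y\le\Cov Y'+\Oc(1)$ and $\Var Y=\Var Y'+\Oc(1)$. Adding an independent Gaussian constant to $Y'$, we deduce that for all $\lambda>0$,
\begin{equation}\label{eq:kahane}
\E\min\Big(1,\lambda\int e^{qY'}\Big)\ll\E\min\Big(1,\lambda\int e^{qY}\Big).
\end{equation}
Third, for a $C^1$ function $f$ on an arc $J$,
\begin{equation}\label{eq:sob}
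\max_Je^f\le\int_Je^f\big(|J|^{-1}+|f'|\big).
\end{equation}

\section{The right tail}\label{sec:right}

\begin{proof}[Proof of Theorem \ref{thm:right}]
Let $q=2L+9$ and $x=m(n)+y$. We use Proposition \ref{prop:gauss} with $L+1$ in place of $L$.

\paragraph{Upper bounds:} By \eqref{eq:Hh} and Lemma \ref{lem:local}, $Z_q(\Sc h,\U)\gg e^{qM_n}$. The map $f\mapsto\log(1+Z_q(f,\U)e^{-qx})$ is convex. By Markov's inequality and \eqref{eq:cond},
$$\P(M_n>x)\ll\E\log\big(1+Z_q(\Sc h,\U)e^{-qx}\big)\le\E\log\big(1+Z_q(\Sc G,\U)e^{-qx}\big).$$
Split $\U$ into two half circles and apply Proposition \ref{prop:gauss}. This gives both upper bounds.

\paragraph{Lower bound:} Let $I$ be a half circle and let $B\ge1$ be a constant. We use Proposition \ref{prop:gauss}, Proposition \ref{prop:reverse} and the concavity of $\min(1,\cdot)$, then \eqref{eq:Hh} and \eqref{eq:cond}:
\begin{align*}
\pp_n(y)&\ll\E\min\big(1,Z_{q+1}(\Pc G,I)e^{-(q+1)x}\big)\ll\E\min\big(1,e^{M_n-x}Z_q(\Pc H,I)e^{-qx}\big)\\
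&\ll\P(M_n>x-qB)+\E\log\big(1+Z_q(\Pc G,I)e^{-q(x+B)}\big)\\
&\ll\P(M_n>x-qB)+\pp_n(y+B).
\end{align*}
The implicit constants do not depend on $B$, as long as $y+B\le(L+1)\ell$. By \eqref{eq:shift}, a large $B$ absorbs the last term. Replacing $y$ by $y+qB$ and using \eqref{eq:shift} again finishes the proof.
\end{proof}

\section{The left tail}\label{sec:left}

Theorem \ref{thm:left} is a consequence of the following two propositions.

\begin{proposition}\label{prop:leftup}
There is $\lambda>0$ such that $\E\,e^{-\lambda k(M_n-m(n/k))}\le e^{Ck}$ for all integers $2\le k\le n$.
\end{proposition}

\begin{proposition}\label{prop:leftlow}
For all integers $2\le k\le n-1$, we have $\P(M_n\le m(n/k)+C)\ge e^{-Ck}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:left}]
Multiplying $k$ by a bounded factor changes $m(n/k)$ by $\Oc(1)$. The first inequality in \eqref{eq:quantile} follows from Proposition \ref{prop:leftup}, applied to $\max(2,\lceil k\rceil)$, and Markov's inequality. For the second, we may assume $C\ge2$ in Proposition \ref{prop:leftlow}. If $k\ge2C$, apply that proposition to $\lfloor k/C\rfloor$. If $k<2C$, use $\P(M_n\le m(n)+\Oc(1))\ge\frac12$, from Theorem \ref{thm:right}.

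The inverse function of $m$ satisfies $m^{-1}(x)\asymp e^xx^{3/4}$ for $x\ge1$. So \eqref{eq:left} follows by taking $k=n/m^{-1}(x\pm C)$. The only exception is the case $n/m^{-1}(x+C)<1$. There $ne^{-x}x^{-3/4}\asymp1$, and we use $\P(M_n>m(n))\gg1$, from Theorem \ref{thm:right}.
\end{proof}

In this section, $I_1,\dots,I_k$ is a partition of $\U$ into arcs of length $2\pi/k$.

\subsection{The upper bound}
Put $\Sigma_q(f)=\sum_{j=1}^k\big(\Lambda_q(f,I_j)-m(n/k)\big)$.

\begin{lemma}\label{lem:blocks}
For $q\ge9$ there is $\lambda_q>0$ such that $\E\,e^{\lambda\Sigma_q(\Pc G)}\le e^{Ck}$ whenever $|\lambda|\le\lambda_q$.
\end{lemma}

\begin{proof}
Let $|\lambda|\le1$. Let $Y=W_{\ell'}-W_{\log k}$, and let $V$ be an independent field with weights $\Theta(j/k)$. By \eqref{eq:c0}, $V+Y$ has the law of $\Pc G$ plus an independent field of bounded variance. By \eqref{eq:noise} and Jensen's inequality,
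$$\E\,e^{\lambda\Sigma_q(\Pc G)}\le e^{Ck}\,\E\,e^{\lambda\Sigma_q(V+Y)} .$$

\paragraph{Removing the low frequencies:} Condition on $Y$. Let $\bar V$ be equal, on each $I_j$, to the average of $V$ over $I_j$. These averages sum to zero, so $\Sigma_q(V+Y)=\Sigma_q(V-\bar V+Y)$. The field $V-\bar V$ has bounded variance. By \eqref{eq:noise}, the conditional mean of $\Sigma_q(V+Y)$ is $\Sigma_q(Y)+\Oc(k)$.

The gradient of $\Sigma_q$ is a positive measure $\nu$ giving mass $1$ to each $I_j$. We can write $\nu-\frac k{2\pi}d\theta=dF$ with $|F|\le1$. For any fixed such $\nu$,
$$\Var\Big(\int V\,d\nu\Big)=\Var\Big(\int V'F\Big)\ll\sum_{j\ge1}j\,\Theta(j/k)\,|\hat F(j)|^2\ll k .$$
So $\Sigma_q(V+Y)$ is an $\Oc(\sqrt k)$-Lipschitz function of the Gaussian coordinates of $V$. Gaussian concentration gives $\E\,e^{\lambda\Sigma_q(V+Y)}\le e^{Ck}\,\E\,e^{\lambda\Sigma_q(Y)}$.

\paragraph{Independence:} On each $I_j$, the field $Y$ has depth $n/k$. By Proposition \ref{prop:gauss}(1), each term of $\Sigma_q(Y)$ has uniformly exponential tails. Split the arcs into at most three families of pairwise non-adjacent arcs. The terms in one family are independent, and H\"older's inequality concludes.
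\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:leftup}]
By Proposition \ref{prop:reverse} and the concavity of the logarithm,
$$\E[10\Lambda_{10}(\Pc G,I_j)\mid X_n]\le M_n+9\Lambda_9(\Pc H,I_j)+C .$$
By \eqref{eq:Hh}, \eqref{eq:cond} and convexity,
$$\Lambda_9(\Pc H,I_j)\le\E[\Lambda_9(\Pc G,I_j)\mid X_n]+C .$$
Summing over $j$, we obtain almost surely
$$k\big(M_n-m(n/k)\big)\ge\E\big[10\Sigma_{10}(\Pc G)-9\Sigma_9(\Pc G)\mid X_n\big]-Ck .$$
Conclude with Jensen's inequality, the Cauchy--Schwarz inequality and Lemma \ref{lem:blocks}.
\end{proof}

\subsection{The lower bound}
We let the coefficients $\alpha_t$, $t\ge k$, behave typically. The first $k$ coefficients are then used to cancel the excess on each arc. For $F=\sum_jF_jz^j$, put $\Dc(F)=\sum_jj|F_j|^2$, so that $\Dc(F)\le\|F\|_2\|F'\|_2$.

\begin{lemma}\label{lem:ball}
There is $\varepsilon_0>0$ with the following property. Let $F$ be analytic in $\D$ and continuous on $\overline\D$, with
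$$F(0)=0,\qquad|F(e^{i\theta})-F(e^{i\theta'})|\le\varepsilon_0(k|\theta-\theta'|)^{1/4},\qquad\|F'\|_2\le k,\qquad\Dc(F)\le k .$$
Then $\P(\|\log\Phi_k^*-F\|_\infty\le1)\ge e^{-Ck}$.
\end{lemma}

\begin{proof}
We use the strong Szeg\H o theorem \cite[Chapter 6]{Sim} in two ways. The Toeplitz determinants of the symbol $e^{-2\Re F}$ increase to $e^{\Dc(F)}$. Also, $\prod_{t<k}(1-|\alpha_t|^2)^{-(t+1)}=e^{\Dc(\log\Phi_k^*)}$.

\paragraph{Step 1: The density of $\Phi_k^*$.} The map $(\alpha_t)_{t<k}\mapsto\Phi_k^*$ is a bijection from $\D^k$ onto the polynomials $P$ of degree at most $k$ with $P(0)=1$ and no zero in $\overline\D$. At step $t$, the coefficients change by $c_j\mapsto c_j-\alpha_t\bar c_{t+1-j}$ for $1\le j\le t$, and the new coefficient is $-\alpha_t$. So the real Jacobian is $\prod_t(1-|\alpha_t|^2)^t$. Hence the coefficient vector has the following density on $\C^k$ (compare \cite{KK}):
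\begin{equation}\label{eq:density}
k!\Big(\frac\beta{2\pi}\Big)^k\prod_{t<k}(1-|\alpha_t|^2)^{(\beta/2-1)(t+1)}=k!\Big(\frac\beta{2\pi}\Big)^ke^{(1-\beta/2)\Dc(\log P)} .
\end{equation}

\paragraph{Step 2: Weighted polynomial inequalities.} Fix $\phi$ on $\R$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Taking this transform in a Gevrey class, we may assume $|\phi(t)|+|\phi'(t)|\ll e^{-|t|^{1/2}}$. Let $\phi_k(t)=k\phi(kt)$.

The function $Q=\phi_k*e^F$ is a polynomial of degree at most $k$, with $Q(0)=1$. For small $\varepsilon_0$,
$$\|Qe^{-F}-1\|_\infty\le\int|\phi(t)|\big(e^{\varepsilon_0|t|^{1/4}}-1\big)dt\le\tfrac14 .$$
Any polynomial $S$ of degree at most $k$ satisfies $S=\phi_{2k}*S$. Therefore
\begin{equation}\label{eq:bern}
\big(|S|+k^{-1}|S'|\big)|e^{-F}|(\theta)\ll k\int_\R e^{-c(k|t|)^{1/2}}|Se^{-F}|(\theta-t)\,dt .
\end{equation}
In particular $\|S'e^{-F}\|_\infty\ll k\|Se^{-F}\|_\infty$. Let $v(S)\in\C^{Bk}$ be the vector of values of $Se^{-F}$ at the $Bk$-th roots of unity, where $B$ is a large fixed integer. From \eqref{eq:bern} we get
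$$\|Se^{-F}\|_\infty\le2\max_j|v_j(S)|,\qquad\sum_j|v_j(S)|^2\ll k\|Se^{-F}\|_2^2 .$$

\paragraph{Step 3: A volume bound.} We use a pigeonhole argument familiar from discrepancy theory \cite{Spe}. Consider the ellipsoid
$$\mathcal E=\{S:\ \deg S\le k,\ S(0)=0,\ \|Se^{-F}\|_2\le1\}.$$
Its volume is $\pi^k/k!$ divided by a Toeplitz determinant of $e^{-2\Re F}$. So it is at least $\pi^ke^{-k}/k!$. The image $v(\mathcal E)$ lies in a ball of radius $\Oc(\sqrt k)$ in $\C^{Bk}$. By comparing volumes, this ball meets at most $e^{Ck}$ cells of the cubic lattice of side $1/16$.

One cell thus has a preimage in $\mathcal E$ of volume at least $e^{-Ck}/k!$. Translate this preimage by one of its points. We obtain a set of polynomials $S$, of the same volume, with $\max_j|v_j(S)|\le\frac18$, and hence $\|Se^{-F}\|_\infty\le\frac14$.

\paragraph{Conclusion:} For such $S$, the polynomial $P=Q+S$ satisfies $|Pe^{-F}-1|\le\frac12$ on $\overline\D$. So it has no zero there, and $|\log P-F|\le\log2$. By \eqref{eq:bern}, $\|P'/P\|_\infty\ll k$. Thus $\Dc(\log P-F)\ll k$ and $\Dc(\log P)\ll k$. On these polynomials, the density \eqref{eq:density} is at least $k!\,e^{-Ck}$.
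\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:leftlow}]
We first separate the two groups of coefficients.

\paragraph{Factorization:} The Szeg\H o recursion is linear in $(z\Phi_t,\Phi_t^*)$. So
$$\Phi^*_{n-1}=\Phi_k^*\,(a+\tilde a\,b_k),$$
where $a,\tilde a$ are polynomials of degree at most $n$ which depend only on $\alpha_k,\dots,\alpha_{n-2}$, and $a(0)=1$. If \eqref{eq:szego} is started at time $k$ from any value $b_k=w$ with $|w|\le1$, no factor vanishes on $\overline\D$. Hence $a+\tilde aw\ne0$ for all such $w$, which means $|\tilde a|<|a|$ on $\overline\D$. With $u=s\Re(\sigma\log a)$, we deduce
\begin{equation}\label{eq:factor}
H\le h_k+u+s\pi .
\end{equation}
Multiplying $\alpha_k,\dots,\alpha_{n-2}$ by $\omega\in\U$ preserves their law, leaves $a$ unchanged, and multiplies $\tilde a$ by $\omega$. So $\log(1+b_k\tilde a/a)$ has conditional mean zero given $a$. Since $h_k$ is centered and independent of $a$,
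$$u=\E[h\mid a]=\E[G\mid a]=\E[G-h_k\mid a].$$

\paragraph{The excess on one arc:} Let $\theta_j$ be the center of $I_j$, and let $z_j=e^{-1/k+i\theta_j}$. By Lemma \ref{lem:local} and convexity,
$$\max_{I_j}u\le\E\big[\Lambda_9(\Sc G-G(z_j),I_j^+)\mid a\big]+\E\big[(G-h_k)(z_j)\mid a\big]+C .$$
For $\theta\in I_j^+$, both $\Var G(z_j)$ and $\Cov(\Sc G(\theta),G(z_j))$ equal $\frac12\log k+\Oc(1)$. So $\Sc G-G(z_j)$ has depth $n/k$ on $I_j^+$. Put $D_j=(\max_{I_j}u-m(n/k))_+$. Proposition \ref{prop:gauss}(1) and Lemma \ref{lem:rem} give $\E D_j^5\ll1$. With probability at least $\frac12$, we thus have $\sum_jD_j^5\ll k$. Fix a value of $a$ for which this holds.

\paragraph{Compensation:} Let $\omega(t)=\min(t,t^{1/4})$, which is subadditive. For a small constant $\varepsilon>0$, put
$$D(\theta)=\max_j\big(D_j-\varepsilon\,\omega(k\operatorname{dist}(\theta,I_j))\big)_+ .$$
Then $u\le m(n/k)+D$ and $|D(\theta)-D(\theta')|\le\varepsilon\,\omega(k|\theta-\theta'|)$. The average $\bar D$ of $D$ satisfies $\bar D\ll_\varepsilon\frac1k\sum_j(1+D_j^5)\ll1$.

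Let $F$ be the analytic function with $F(0)=0$ and $s\Re(\sigma F)=\bar D-D$ on $\U$. By Privalov's theorem, harmonic conjugation is bounded for the $\frac14$-H\"older seminorm. Moreover,
$$\|F'\|_2\ll\|D'\|_2\le\varepsilon k,\qquad\Dc(F)\ll\varepsilon^2\int_\R\frac{\omega(k|t|)^2}{t^2}\,dt\ll\varepsilon^2k .$$
So Lemma \ref{lem:ball} applies if $\varepsilon$ is small. Recall that $\Phi_k^*$ is independent of $a$. With conditional probability at least $e^{-Ck}$, we get $h_k\le\bar D-D+s$ on $\U$. Then $M_n\le m(n/k)+\Oc(1)$ by \eqref{eq:factor}.
\end{proof}

\section{The limit law in the right tail}\label{sec:exact}

In this section $\sigma=1$ and $n$ is large. Let $K=\lfloor n^\epsilon\rfloor$, where $\epsilon>0$ is a small absolute constant. We write $f^{\le K}$ and $f^{>K}$ for the parts of a Fourier series with frequencies at most $K$ and larger than $K$. Theorem \ref{thm:exact} is a consequence of the following statement.

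\begin{proposition}\label{prop:An}
There is a bounded sequence $(A_n)$ such that, for every sequence $y=y(n)\to\infty$ with $y=o(\sqrt\ell)$,
\begin{equation}\label{eq:An}
\P(M_n>m(n)+y)=(A_n+o(1))\,ye^{-2y}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Theorem \ref{thm:known}, the ratio in the statement tends to $1$ uniformly on each half-line $y\le y_0$. It therefore tends to $1$ along some sequence $y(n)$ which goes to infinity slowly enough. Comparing \eqref{eq:An} for this sequence with \eqref{eq:Rtail}, we get $A_n\to2e^{2c_\beta}$. Now \eqref{eq:An} covers all sequences tending to infinity, and the theorem follows by passing to subsequences.
\end{proof}

\subsection{Resampling the low frequencies}
Let $g$ be a copy of $G^{\le K}$, independent of $(\alpha_t)$ and $\eta$. The next lemma combines Gaussian interpolation with the loop equation. That equation was used to prove central limit theorems by Johansson \cite{Joh}; see also Webb \cite{Web} for Stein's method in the C$\beta$E.

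\begin{lemma}\label{lem:stein}
Let $\widetilde M=\max(H^{>K}+g)$. Uniformly in $x$,
$$\P(M_n>x+C/K)-C/K\le\P(\widetilde M>x)\le\P(M_n>x-C/K)+C/K .$$
\end{lemma}

\begin{proof}
Write $\lambda_l=e^{-i\omega_l}$ and $p_j=\sum_l\lambda_l^j$. Let $\ee$ range over the functions $\cos(j\theta)/\sqrt{2j}$ and $\sin(j\theta)/\sqrt{2j}$, for $1\le j\le K$. Then $g=\sum\xi_\ee\ee$ with i.i.d.\ standard Gaussians $\xi_\ee$. Also $H^{\le K}=\sum\zeta_\ee\ee$, with $\zeta_\ee=-2s\sum_l\ee(\omega_l)$.

The Taylor coefficients of $\log\Phi_{n-1}^*$ and of $\log(1-\eta b_{n-1})$ are bounded in $L^2$, so $\E|p_j|^2\ll j^2$. Thus $\Gamma:=1+\max_{1\le j\le2K}|p_j|+\max_\ee|\xi_\ee|$ satisfies $\E\Gamma^2\ll K^3$. In this proof, exponents written $K^C$ are absolute.

\paragraph{Integration by parts:} Fix $\ee$ of frequency $j$, and put
$$\psi=-\frac2{sj}\,\ee',\qquad\Lc=\frac1n\sum_l\psi(\omega_l)\,\partial_{\omega_l},\qquad T(\theta,\omega)=\frac{\psi(\theta)-\psi(\omega)}{2\tan((\theta-\omega)/2)} .$$
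The kernel $T$ is a symmetric trigonometric polynomial of degree at most $j$ in each variable. Its average over $\omega$ is $\ee(\theta)/s$. Separating the zero modes in the sums over the eigenvalues, we find
\begin{align*}
\Lc H(\theta)&=-\frac{\psi H'}n(\theta)+\frac sn\sum_lT(\theta,\omega_l)=\ee(\theta)-\frac{\psi H'}n(\theta)+\Oc\Big(\frac{K^C\Gamma}n\Big),\\
\Lc H^{\le K}&=\ee+\Oc\Big(\frac{K^C\Gamma}n\Big).
\end{align*}
Similarly, for a $C^1$ function $\Psi$ of the angles, integration by parts against the C$\beta$E density gives
\begin{equation}\label{eq:loop}
\E\Lc\Psi=-\frac1n\E\Big[\Psi\Big(\sum_l\psi'(\omega_l)+\frac\beta2\sum_{l\ne l'}T(\omega_l,\omega_{l'})\Big)\Big]=\E[\zeta_\ee\Psi]+\Oc\Big(\frac{K^C\|\Psi\|_\infty}n\Big).
\end{equation}

\paragraph{Interpolation:} Let $f_t=H^{>K}+\cos t\,H^{\le K}+\sin t\,g$ for $0\le t\le\pi/2$. By the above,
\begin{equation}\label{eq:Lf}
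\Lc f_t=\cos t\;\ee-\psi f_t'/n+\Oc(K^C\Gamma/n).
\end{equation}
Let $q=K^4$. Put $\langle v\rangle=n\int v\,e^{q(f-x)}$ and $\chi(f)=\langle1\rangle/(1+\langle1\rangle)$. The derivatives of $\chi$ are
$$\partial_\ee\chi=\frac{q\langle\ee\rangle}{(1+\langle1\rangle)^2},\qquad\partial_v\partial_\ee\chi=\frac{q^2\langle\ee v\rangle}{(1+\langle1\rangle)^2}-\frac{2q^2\langle\ee\rangle\langle v\rangle}{(1+\langle1\rangle)^3}.$$
They are $\Oc(q)$ and $\Oc(q^2\|v\|_\infty)$ respectively. The singularities of $H$ are harmless, because $e^{qH}=|X_n|^{qs}$ is $C^2$. For $v=\psi f'$, the identity $\langle\varphi f'\rangle=-\langle\varphi'\rangle/q$ gives $\partial_v\partial_\ee\chi=\Oc(qK)$. So \eqref{eq:loop} and \eqref{eq:Lf} yield
$$\E[\zeta_\ee\,\partial_\ee\chi(f_t)]=\cos t\;\E\,\partial_\ee^2\chi(f_t)+\Oc(K^C/n).$$
Gaussian integration by parts gives $\E[\xi_\ee\,\partial_\ee\chi(f_t)]=\sin t\;\E\,\partial^2_\ee\chi(f_t)$. Therefore, if $\epsilon$ is small,
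$$\frac d{dt}\E\chi(f_t)=\sum_\ee\E\big[(\cos t\,\xi_\ee-\sin t\,\zeta_\ee)\,\partial_\ee\chi(f_t)\big]=\Oc(K^C/n)=\Oc(1/K).$$

\paragraph{Back to the maximum:} Write $f_t=H+v$, for $t\in\{0,\pi/2\}$. By Markov's inequality, $\|v\|_\infty+\|v'\|_\infty\le K^3$ outside an event of probability $\Oc(1/K)$. Then, at a maximum point of $f_t$, we have $|X_n|\ge e^{-2K^3/s}\max_\U|X_n|$. By Bernstein's inequality, $f_t\ge\max f_t-\Oc(1/K)$ within distance $n^{-2}e^{-2K^3/s}$ of this point. Hence $\Lambda_q(f_t,\U)=\max f_t+\Oc(1/K)$. Since $\chi(f)=(1+e^{-q(\Lambda_q(f,\U)-x)})^{-1}$, the lemma follows.
\end{proof}

Let $\tau=\lfloor\frac12\log K\rfloor\asymp\ell$. The weights of $W_\tau$ are at most $1$. So we may write $g=W_\tau^{\le K}+g_0$, where $W$, $g_0$ and $((\alpha_t),\eta)$ are independent. Put
$$Y=H^{>K}+g_0,\qquad M^*=\max(W_\tau+Y).$$
We have $\E\|W_\tau^{>K}\|_\infty\ll\sum_{j>K}(\Theta(je^{-\tau})/j)^{1/2}\ll K^{-3/4}$. By Lemma \ref{lem:stein}, passing from $M_n$ to $M^*$ changes the level by $o(1)$ and the probability by $\Oc(n^{-c})=o(ye^{-2y})$. It is thus enough to prove \eqref{eq:An} for $M^*$.

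\subsection{The field $Y$ on small arcs}
Cut $\U$ into arcs of equal length $\delta\asymp e^{-\tau}\ell^{-2}$, with centers $\theta_i$. Let $J_i$ be the arc of center $\theta_i$ and length $(1-1/\ell)\delta$. We will not identify the law of $\max_{J_i}Y$. Upper bounds are enough.

\begin{lemma}\label{lem:dom}
There are an event $\Gc$, independent of $W$, with $\P(\Gc^c)\ll1/K$, and an independent Gaussian field $U$, with $\E\,e^{\lambda\|U\|_\infty}\ll_\lambda1$ for all $\lambda$, such that the following holds. Let $Y_i=\max_{J_i}Y$ on $\Gc$ and $Y_i=-\infty$ otherwise. Let
$$\hat Y_i=C+\|U\|_\infty+\Lambda_9(W_{\ell'}-W_\tau,J_i^+).$$
Then for all $i,i'$ (possibly equal) and all real $u,u',w$,
\begin{gather}
\P(Y_i>u,\ Y_{i'}>u')\le2\,\P(\hat Y_i>u,\ \hat Y_{i'}>u'),\label{eq:dom}\\
\P(\hat Y_i>m(n)-\tau+w\mid U)\ll e^{3\|U\|_\infty}\,\delta e^\tau(|w|+\log\ell)\,e^{-2w}.\label{eq:one}
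\end{gather}
Moreover, for $i\ne i'$,
\begin{equation}\label{eq:near}
\E\exp\big(\tfrac32(\hat Y_i+\hat Y_{i'}-2m(n)+2\tau)\big)\le\ell^C .
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{eq:L2} and Parseval's identity on the circle $|z|=e^{-1/K}$. The Fourier coefficients of order at most $K$ of $H-h$ have second moment $\Oc(K/n)$. The same holds for $G-h$, conditionally on $\Fc_{n-1}$. So the event
$$\Gc=\big\{\|(g_0-H^{\le K})'\|_\infty\le n,\ \ \|H^{\le K}-\Pc h^{\le K}\|_\infty\le1\big\}$$
has probability $1-\Oc(1/K)$. On $\Gc$, we apply \eqref{eq:Hh} and Lemma \ref{lem:local} at each point of $J_i$. This gives
$$Y_i\le\Lambda_9(\Pc h^{>K}+g_0,J_i^+)+C .$$

\paragraph{Proof of \eqref{eq:dom}:} Let $R$ be a centered field of bounded variance. By convexity, $\Lambda_9(f+R,J)\ge\Lambda_9(f,J)+\int R\,d\nu$, for a probability measure $\nu$ depending on $f$ and $J$. By Chebyshev's inequality, with probability at least $\frac34$, adding $R$ lowers the free energies on two given arcs by at most a constant. We use this twice.

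First take $R=\Pc(G-h)^{>K}$, conditionally on $\Fc_{n-1}$, $\eta$ and $g_0$. Its conditional variance is bounded, by \eqref{eq:L2} and the bound on its low coefficients. We arrive at the Gaussian field $\Pc G^{>K}+g_0$. Its weights are $\rho_j=1-\Theta(je^{-\tau})+\Theta(j)$ for $j\le K$, and $\rho_j=e^{-2j/n}$ for $j>K$.

The weights of $W_{\ell'}-W_\tau$ are $\rho'_j=\Theta(je^{-\ell'})-\Theta(je^{-\tau})$. By \eqref{eq:c0}, $\sum_j(\rho_j'-\rho_j)_+/j\ll1$. Also $(\rho_j-\rho'_j)_+$ is $\ll j/n+\Theta(j)$ for $j\le K$, and is at most $\Theta(je^{-\tau})$ for $j>K$. Hence $\sum_j((\rho_j-\rho_j')_+/j)^{1/2}\ll1$.

Let $U$ have weights $(\rho_j-\rho'_j)_+$. Then $\|U\|_\infty$ has bounded exponential moments. Adding a second, independent field $R$ with weights $(\rho_j'-\rho_j)_+$ produces the law of $U+W_{\ell'}-W_\tau$. This proves \eqref{eq:dom}.

\paragraph{Proof of \eqref{eq:one}:} Let $d=-\tau-\log\delta=2\log\ell+\Oc(1)$. On $J_i^+$, the covariance of $W_{\ell'}-W_\tau$ is, up to $\Oc(1)$, that of a field of depth $n\delta$ plus an independent Gaussian constant $\Nc$ of variance $d/2$. Moreover $m(n\delta)=m(n)-\tau-d+\Oc(1)$. By \eqref{eq:kahane} and Proposition \ref{prop:gauss}(1),
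\begin{align*}
\P\big(\Lambda_9(W_{\ell'}-W_\tau,J_i^+)>m(n)-\tau+w\big)&\ll\E\big[(1+|w+d-\Nc|)\,e^{-2(w+d-\Nc)}\big]\\
&=e^{-d-2w}\,\E[1+|w-\Nc|].
\end{align*}
This gives \eqref{eq:one}.

\paragraph{Proof of \eqref{eq:near}:} The arcs $J_i^+$ and $J_{i'}^+$ are at distance at least $e^{-\tau'}$, where $\tau'=\log(2\ell/\delta)=\tau+\Oc(\log\ell)$. We have
$$\hat Y_i\le C+\|U\|_\infty+\max_{J_i^+}(W_{\tau'}-W_\tau)+\Lambda_9(W_{\ell'}-W_{\tau'},J_i^+).$$
The three random terms are independent. By \eqref{eq:sob}, each exponential moment of the maximum is $\ell^{\Oc(1)}$. The last terms for $i$ and $i'$ are independent of each other. To bound them, cut $J_i^+$ into $\Oc(\ell)$ arcs of length $\asymp e^{-\tau'}$, and apply Proposition \ref{prop:gauss}(1) with $N=ne^{-\tau'}$.
\end{proof}

\subsection{First and second moments}

\begin{proof}[Proof of Proposition \ref{prop:An}]
Let $y_+=y+\frac14\log y$. Define
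$$z^i_t=y_++t-W_t(\theta_i),\qquad w_i=y+\tau-W_\tau(\theta_i),\qquad B_t^i=\{z^i_v>0\text{ for all }v\le t\},$$
and
$$E_i=B^i_\tau\cap\{w_i\ge\ell^{1/4}\}\cap\{Y_i>m(n)-\tau+w_i\},\qquad\Ic=\sum_i\1_{E_i}.$$
The last condition in $E_i$ means $W_\tau(\theta_i)+Y_i>m(n)+y$. By the reflection principle, $z_t^i$ has on $B_t^i$ the density
\begin{equation}\label{eq:kernel}
z\mapsto e^{-t+2(z-y_+)}k_t(y_+,z),\qquad k_t(u,z)=\frac{e^{-(u-z)^2/t}}{\sqrt{\pi t}}\big(1-e^{-4uz/t}\big).
\end{equation}
We recall that $\int_0^\infty zk_t(u,z)\,dz=u$, and that $\sum_{t=1}^\infty k_t(u,z)\ll1+z$ uniformly in $u$.

\paragraph{First moment:} Since $Y_i$ is independent of $W$,
$$\E\Ic=e^{-\tau-2y}\sum_i\int_{\ell^{1/4}}^\infty k_\tau\big(y_+,w+\tfrac14\log y\big)\,e^{2w}\,\P(Y_i>m(n)-\tau+w)\,dw .$$
Recall that $y=o(\sqrt\tau)$. The kernel is $\ll yw\tau^{-3/2}e^{-w^2/(2\tau)}$. For each fixed $B$, it is equivalent to $4\pi^{-1/2}yw\tau^{-3/2}e^{-w^2/\tau}$, uniformly in $\ell^{1/4}\le w\le B\sqrt\tau$. By \eqref{eq:dom} and \eqref{eq:one},
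$$e^{-\tau}\sum_ie^{2w}\,\P(Y_i>m(n)-\tau+w)\ll|w|+\log\ell .$$
Hence $\E\Ic=(A_n+o(1))ye^{-2y}$, where
$$A_n:=\frac{4e^{-\tau}}{\sqrt\pi\,\tau^{3/2}}\sum_i\int_{\ell^{1/4}}^\infty w\,e^{2w-w^2/\tau}\,\P(Y_i>m(n)-\tau+w)\,dw\ll1 .$$
This number does not depend on $y$. The same bounds show that the indices with $w_i<\ell^{1/4}$ which satisfy the two other conditions in $E_i$ have expected number $\ll\ell^{-3/4}ye^{-2y}$.

\paragraph{Second moment:} Define $\hat E_i$ as $E_i$, with $\hat Y_i$ in place of $Y_i$. Conditioning on $(W_t)_{t\le\tau}$ and using \eqref{eq:dom}, we get $\P(E_i\cap E_{i'})\le2\P(\hat E_i\cap\hat E_{i'})$.

There are $\Oc(\ell^4e^\tau)$ pairs $i\ne i'$ with $\operatorname{dist}(\theta_i,\theta_{i'})<2e^{-\tau}$. For each of them, \eqref{eq:near} gives
$$\P(\hat E_i\cap\hat E_{i'})\le\ell^C\,\E\big[e^{-3w_i};\,w_i\ge\ell^{1/4}\big]\le\ell^Ce^{-\ell^{1/4}}\E\,e^{-2w_i}=\ell^Ce^{-\ell^{1/4}}e^{-\tau-2y}.$$
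Their total contribution is $o(e^{-2y})$.

For any other pair, let $t\le\tau$ be the smallest nonnegative integer with $e^{-t}\le\operatorname{dist}(\theta_i,\theta_{i'})$. Given $U$ and $(W_v)_{v\le t}$, the events $\hat E_i$ and $\hat E_{i'}$ are independent. By \eqref{eq:kernel}, the process $e^tz_t^ie^{-2z_t^i}\1_{B_t^i}$ is a martingale. So \eqref{eq:one} gives
$$\P\big(\hat E_i\mid U,(W_v)_{v\le t}\big)\ll e^{3\|U\|_\infty}\,\delta\,y^{1/2}\,e^tz_t^ie^{-2z_t^i}\1_{B_t^i}.$$
By the Cauchy--Schwarz inequality and \eqref{eq:kernel},
$$\P(\hat E_i\cap\hat E_{i'})\ll\delta^2y\,e^{t-2y_+}\int_0^\infty z^2e^{-2z}k_t(y_+,z)\,dz ,$$
where $k_0$ is a Dirac mass. There are $\Oc(\delta^{-2}e^{-t})$ pairs for each $t$, and the integrals have a bounded sum over $t$. Altogether,
$$\E[\Ic(\Ic-1)]\ll y^{1/2}e^{-2y},\qquad\text{so that}\qquad\P(\Ic\ge1)=(A_n+o(1))ye^{-2y}.$$

\paragraph{The barrier:} By \eqref{eq:sob}, for integers $t\ge1$,
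$$\max e^{9W_t}\ll e^t\sum_\pm\int e^{9(W_t\pm e^{-t}W_t')}.$$
The fields $W_t\pm e^{-t}W_t'$ have depth $e^t$ on each half circle. Proposition \ref{prop:gauss}(1) thus gives
$$\P(\max W_t>t+u)\ll(u+\log(1+t))\,t^{-3/2}e^{-2u},\qquad u\ge1 .$$
Suppose that $\max W_v>y_++v$ for some $v\in[t-1,t]$. By symmetry of the increments, $\max W_t>y_++t-1$ with conditional probability at least $\frac12$. Summing over $t$, we see that all the events $B^i_\tau$ hold, except with probability $\ll y_+e^{-2y_+}=o(ye^{-2y})$.

\paragraph{Conclusion:} By \eqref{eq:sob} applied to $\pm e^{-\tau}W_\tau'$, we have $\|W_\tau'\|_\infty\le\ell e^\tau$, except with probability $\Oc(e^{\tau-\ell})$. Then $W_\tau$ oscillates by $\Oc(1/\ell)$ on each $J_i$. In that case, $\Ic\ge1$ implies $M^*>m(n)+y-C/\ell$.

Conversely, $W_\tau+Y$ is stationary. Given $M^*$, the maximum is therefore attained in $\bigcup_iJ_i$ with probability at least $1-1/\ell$. If this happens and $M^*>m(n)+y+C/\ell$, then $\Ic\ge1$, outside the exceptional events estimated above. Hence
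$$\big(1-\tfrac1\ell\big)\P\big(M^*>m(n)+y+\tfrac C\ell\big)\le(A_n+o(1))ye^{-2y}\le\P\big(M^*>m(n)+y-\tfrac C\ell\big).$$
Applying this to the sequences $y\mp C/\ell$ proves \eqref{eq:An}.
\end{proof}

\section{Appendix: Estimates on Gaussian fields}

We prove Proposition \ref{prop:gauss} by the classical barrier method, which goes back to Bramson; compare \cite{Bra,DRZ}. We give the details because we need free energies, and the full range $y=\Oc(\log N)$. In this section $I=[0,1]$, $\ell=\log N$, $m=m(N)$, and Brownian motions have variance $t/2$ at time $t$. By Bernoulli's inequality,
\begin{equation}\label{eq:bernoulli}
(1+\ell)^{t/\ell}\le1+t,\qquad0\le t\le\ell .
\end{equation}

\subsection{A curved barrier}

\begin{lemma}\label{lem:ballot}
Let $\xi$ be a Brownian bridge of length $t\ge\frac12$ from $-u$ to $-z$, where $u,z\ge0$. Then
$$\P\big(\xi_v\le6\log(1+v\wedge(t-v))\text{ for all }v\le t\big)\ll\frac{(1+u)(1+z)}t .$$
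\end{lemma}

\begin{proof}
We have $\P(\max\xi\le6)=1-e^{-4(u+6)(z+6)/t}$, which is acceptable. The joint density of the maximum $b$ and its location $v$ is a constant times $\frac{(u+b)(z+b)}{v(t-v)}\varphi_v(b)$; see \cite{She}. Here $\varphi_v\ll(v\wedge(t-v))^{-1/2}$ is the density of $\xi_v$. Integrate over $6<b\le6\log(1+v\wedge(t-v))$, a region where $v\wedge(t-v)\ge1$.
\end{proof}

\subsection{Upper bounds for the right tail}
Put $T(x)=\E\min(1,Ze^{-qx})$ and $\gamma_0=2L+6$. We claim that
\begin{align}
T(x)&\ll N^{1+\gamma_0^2/4}e^{-\gamma_0x}&&\text{for all $N$ and $x$},\label{eq:crude}\\
T(m+y)&\ll\pp_N(y)&&\text{for $N$ large, $y\ge1$ and $m+y\le(L+3)\ell$}.\label{eq:sharp}
\end{align}
We may assume that $N$ is a power of $2$. Let $V$ be the Brownian motion indexed by the dyadic tree: during $[(j-1)\log2,j\log2]$, the $2^j$ dyadic intervals of generation $j$ receive independent increments. Then $\Cov V_\ell\le\Cov Y+\Oc(1)$. By \eqref{eq:kahane}, it is enough to treat $Z=\sum e^{qV_\ell}$, where the sum is over the $N$ leaves.

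Since $\gamma_0\le q$, we have $\min(1,Ze^{-qx})\le\sum e^{\gamma_0(V_\ell-x)}$. This gives \eqref{eq:crude}.

For \eqref{eq:sharp}, let $x=m+y$ and $\gamma=2x/\ell\in[1,\gamma_0]$. We use the barrier
$$B(t)=y+tm/\ell+3f(t),\qquad f(t)=\log(1+t\wedge(\ell-t)).$$
Let $\varrho_t(z)$ be the density of $B(t)-V_t$ along one branch, on the event that $V\le B$ up to time $t$. For $v\le t$, the concavity of the logarithm gives $f(v)-\frac vtf(t)\le2\log(1+v\wedge(t-v))$. So Lemma \ref{lem:ballot} yields, for $t\ge\log2$,
$$e^t\varrho_t(z)\ll\frac{y(1+z)}{(1+t)^{3/2}}\,e^{-2d-d^2/t},\qquad d:=B(t)-z-t .$$
Let $d_0=x-\ell$. Then
$$2d+\frac{d^2}t\ge2d_0+\frac{d_0^2}\ell+\gamma(d-d_0),\qquad d-d_0=\frac34\Big(1-\frac t\ell\Big)\log(1+\ell)+3f(t)-z .$$
We also have $\gamma\ge2-\frac32\log(1+\ell)/\ell$ and $\pp_N(y)=y(1+\ell)^{-3/2}e^{-2d_0-d_0^2/\ell}$. Using \eqref{eq:bernoulli}, we obtain
$$e^t\varrho_t(z)\ll\pp_N(y)\,(1+z)\,e^{\gamma z-3f(t)} .$$

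A particle at distance $z$ below the barrier crosses it within time $\log2$ with probability $\ll e^{-cz^2}$. During the first generation, the crossing probability is $\ll e^{-y^2}\ll\pp_N(y)$. Summing over the generations, some particle crosses $B$ with probability $\ll\pp_N(y)$. On the complementary event, the mean of $Ze^{-qx}$ is at most $N\int\varrho_\ell(z)e^{-qz}dz\ll\pp_N(y)$, because $q\ge\gamma+1$. This proves \eqref{eq:sharp}.

Finally, $\log(1+e^{qv})\le\min(1,e^{qv})+qv_+$ for real $v$. So for the field $Y$,
$$\E\log(1+Ze^{-qx})\le T(x)+q\int_x^\infty T(x')\,dx' .$$
Use \eqref{eq:sharp} and \eqref{eq:shift} for $x'\le(L+3)\ell$, and \eqref{eq:crude} for larger $x'$ or bounded $N$. When $x'\ge(L+3)\ell$, the right side of \eqref{eq:crude} is at most $e^{-2x'}$. Its integral over this range is $\ll N^{1-(L+3)^2}$, which is $\ll\pp_N(y)$ for $y\le L\ell$. Since $\pp_N(y)\le ye^{-2y}$, we get the first bound in (1) and the upper bounds in (2).

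\subsection{Lower bound for the right tail}
By \eqref{eq:kahane}, we may take $Y=W_\ell$. Let $\mu=m/\ell\in[\frac12,1]$ and $z_t(u)=y+\mu t-W_t(u)$. Put
$$A_u=\{z_t(u)>0\text{ for all }t\le\ell,\ z_\ell(u)\le1\},\qquad\Ic=N\int_0^1\1_{A_u}\,du .$$
Then $Ze^{-qx}\ge e^{-q}\Ic$. By the reflection principle, for $1\le y\le L\ell$,
$$\E\Ic\asymp N\ell^{-1/2}e^{-x^2/\ell}\cdot y/\ell\asymp\pp_N(y).$$

Suppose $|u-v|=e^{-t}$ with $t\le\ell-1$. Given the process up to time $t$, the events $A_u$ and $A_v$ are independent. Let $P_u$ and $P_v$ be their conditional probabilities. The reflection principle and \eqref{eq:bernoulli} give, with $z=z_t(u)$ and when $z>0$,
$$P_u\ll\frac z{(\ell-t)^{3/2}}\,e^{-\mu^2(\ell-t)-2\mu z}\ll e^{-(\ell-t)}e^{-z/2}.$$
By the Cauchy--Schwarz inequality,
$$\P(A_u\cap A_v)\le\E P_u^2=\E[\1_{A_u}P_u]\ll e^{-(\ell-t)}\,\P(A_u)\,\E[e^{-z_t/2}\mid A_u].$$
Given $A_u$ and $z_\ell$, the process $z$ is a three-dimensional Bessel bridge. It is therefore the norm of a Brownian bridge in $\R^3$ with a random endpoint. Bounding the Gaussian density, we get $\E[e^{-z_t/2}\mid A_u]\ll(1+t\wedge(\ell-t))^{-3/2}$.

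For $|u-v|\le e^{1-\ell}$, we use $\P(A_u\cap A_v)\le\P(A_u)$. Integrating over $u$ and $v$, we find $\E\Ic^2\ll\E\Ic$. Hence
$$\E\min(1,\Ic)\ge\E\frac\Ic{1+\Ic}\ge\frac{(\E\Ic)^2}{\E\Ic+\E\Ic^2}\gg\pp_N(y).$$
This completes the proof of (2).

\subsection{The left tail}
Take $y=1$ in the previous subsection. The Paley--Zygmund inequality gives $c>0$ and $\ell_0$ such that, for $\ell\ge\ell_0$,
\begin{equation}\label{eq:PZ}
\P\Big(N\int_0^1e^{qW_\ell}\ge ce^{qm}\Big)\ge c .
\end{equation}
Let $t=y/4$, and suppose first that $t\le\ell-\ell_0$. The covariance of $Y$ is at most that of $\Nc+W_\ell-W_t$, where $\Nc$ is an independent Gaussian constant of variance $t/2+\Oc(1)$. By Markov's and Kahane's inequalities,
$$\P\big(Z\le e^{q(m-y)}\big)\ll\E\exp\big(-Ze^{-q(m-y)}\big)\le\E\exp\Big(-c\,e^{q(\Nc-m+y)}N\int_0^1e^{q(W_\ell-W_t)}\Big).$$
The interval $[0,1]$ contains at least $e^t/3$ intervals of length $e^{-t}$ at mutual distance at least $e^{-t}$. On them, $W_\ell-W_t$ gives independent rescaled copies of $W_{\ell-t}$. Apply \eqref{eq:PZ} to these copies, and use $m(Ne^{-t})\ge m-t$. The last expectation is at most
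$$\P(\Nc<-y/4)+(1-c)^{e^t/3}+\exp(-ce^{qy/2})\ll e^{-cy}.$$
If $t>\ell-\ell_0$, then $m-y\le-y/2+\Oc(1)$. By Jensen's inequality, $q^{-1}\log Z\ge\int_0^1Y$, and this is a centered Gaussian variable of bounded variance. The second bound in (1) follows in this case too. \qed

\end{document}
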